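\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\calclayout
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddd}{\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ds}{\mathfrak D_\mu^{*}}
\newcommand{\en}[1]{[\![#1]\!]}
\newcommand{\one}{\mathds 1}
\renewcommand{\L}{\operatorname{L}}
\newcommand{\C}{\operatorname{C}}
\DeclareMathOperator{\Var}{Var}
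\DeclareMathOperator{\PV}{p.\!v.}

\begin{document}
\allowdisplaybreaks

\title[Kinetic inequalities for arbitrary jump measures]{Kinetic Gagliardo--Nirenberg inequalities\\ for arbitrary jump measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all symmetric jump measures for which the homogeneous Gagliardo--Nirenberg inequality associated with the nonlocal kinetic $p$-Laplace equation holds. The criterion involves the velocity variable only, is valid for every $1\le p<\infty$, and gives the best constant up to a factor depending on $p$ and the dimension. For the fractional kernel and for the Bessel-type model, we find that Niebel's inequalities hold on both sides of the range of $p$ that was conjectured to be optimal. The proof rests on an energy estimate for differences under Galilean boosts.
\end{abstract}

\maketitle

\section{Introduction}

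Fix $d\in\N$ and $1\le p<\infty$. We call a nonzero symmetric Borel measure $\mu$ on $\R^d$ a \emph{jump measure} if
\[
\mu(\{0\})=0\qquad\text{and}\qquad\int_{\R^d}\min\{1,|h|^p\}\dd\mu(h)<\infty .
\]
It need not have a density or any scaling property. Write $\cT:=\partial_t+v\cdot\nabla_x$ and $\delta_hf(t,x,v):=f(t,x,v+h)-f(t,x,v)$. The kinetic $p$-Laplace equation driven by $\mu$ reads
\begin{equation}\label{eq:pLap}
\cT f=\PV\int_{\R^d}|\delta_hf|^{p-2}\delta_hf\dd\mu(h)+G\qquad\text{in }\R^{1+2d}.
\end{equation}
Its energies, for $u=u(v)$ and $f=f(t,x,v)$, are
\[
[u]^p:=\int_{\R^d}\|\delta_hu\|_{\L^p(\R^d)}^p\dd\mu(h),
\qquad
\en f^p:=\int_{\R^d}\|\delta_hf\|_{\L^p(\R^{1+2d})}^p\dd\mu(h).
\]
For $S\in\L^{p'}_\mu:=\L^{p'}(\R^{1+2d}\times\R^d,\ddd(t,x,v)\otimes\mu)$ define the distribution $\Ds S$ by
\[
\langle\Ds S,\varphi\rangle:=-\int_{\R^{1+2d}}\int_{\R^d}S\,\delta_h\varphi\dd\mu(h)\dd(t,x,v).
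\]
The weak form of \eqref{eq:pLap} is then $\cT f=\Ds S+G$ with $S=\frac12|\delta_hf|^{p-2}\delta_hf$.

We call $(f,S)$ a \emph{solution pair} if $f\in\L^p(\R^{1+2d})$, $\en f<\infty$, $S\in\L^{p'}_\mu$, and $\cT f=\Ds S$ as distributions. No smoothness is required. Our subject is the inequality
\begin{equation}\label{eq:GN}
\|f\|_{\L^q(\R^{1+2d})}\le C_*\,\en f^{\theta}\,\|S\|_{\L^{p'}_\mu}^{1-\theta}
\qquad\text{for all solution pairs }(f,S),
\end{equation}
where, for a parameter $0<\sigma<1$,
\begin{equation}\label{eq:exponents}
N:=d\sigma+d+\sigma,\qquad q:=\frac{2pN}{d(p\sigma+2)},\qquad \theta:=\frac{N+d}{2N}.
\end{equation}
Let $C_\sigma(\mu)$ be the least admissible constant $C_*$, with $C_\sigma(\mu)=\infty$ if there is none.

Niebel \cite[Theorem~1.1]{Nie} proved \eqref{eq:GN} for the fractional kernel $\ddd\mu_\sigma:=|h|^{-d-\sigma p}\dd h$, for sufficiently smooth pairs, and for
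\begin{equation}\label{eq:oldrange}
2-\frac{2\sigma}{2d+d\sigma+2\sigma}<p<2+\frac2d .
\end{equation}
(His source term is $|h|^{-\sigma(p-1)}S$, and its norm is the same as ours.) He conjectured that \eqref{eq:oldrange} is the optimal range on the whole space.

We decide for which $\mu$ and $p$ the inequality is true. The answer involves two volumes. For $\lambda>0$ let
\begin{align*}
m(\lambda)&:=\inf\bigl\{|\{u\ne0\}|:\ 0\ne u\in\C_c^\infty(\R^d),\ \lambda[u]\le\|u\|_{\L^p}\bigr\},\\
M(\lambda)&:=\inf\Bigl\{|\det H|:\ H\in\mathrm{GL}_d(\R),\ \lambda^p\int_{\R^d}\min\{1,|H^{-1}h|\}^p\dd\mu(h)\le1\Bigr\}.
\end{align*}
Thus $m$ is the Faber--Krahn profile of the velocity energy, and $M$ is its analogue for bump functions on ellipsoids. Both are finite and nondecreasing. We put
\[
V(\lambda):=m(\lambda)M(\lambda),\qquad
K_\sigma(\mu):=\sup_{\lambda>0}\lambda\,V(\lambda)^{-\frac{\sigma}{2d}}\in(0,\infty].
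\]

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$. There is $C=C(d,p)$ such that, for every jump measure $\mu$ and every $0<\sigma<1$,
\begin{equation}\label{eq:two-sided}
C^{-1}K_\sigma(\mu)^{d/N}\le C_\sigma(\mu)\le C\,K_\sigma(\mu)^{d/N}.
\end{equation}
In particular, \eqref{eq:GN} holds if and only if, for some $c>0$,
\[
m(\lambda)M(\lambda)\ge c\,\lambda^{2d/\sigma}\qquad\text{for all }\lambda>0.
\]
If $(q,\theta)\in(0,\infty]\times[0,1]$ is not of the form \eqref{eq:exponents} with $0<\sigma<1$, then \eqref{eq:GN} fails for every jump measure.
\end{theorem}

For the fractional kernel we obtain every exponent, together with the sharp behaviour of the constant as $\sigma\to0$ and $\sigma\to1$.

\begin{corollary}\label{cor:fractional}
For all $1\le p<\infty$ and $0<\sigma<1$,
\[
C_\sigma(\mu_\sigma)\sim\bigl(\sigma(1-\sigma)\bigr)^{\frac{d}{pN}},
\]
with implicit constants depending only on $d$ and $p$.
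\end{corollary}

This disproves the conjecture of \cite{Nie} at both ends. The range \eqref{eq:oldrange} is the one in which $q>\max\{p,p'\}$. The inequality is a gain over $\L^p$ for all $1\le p<2+\frac2d$. For larger $p$ it remains true, with $q\le p$.

The criterion also shows that a stationary inequality in the velocity variable always implies the kinetic one.

\begin{corollary}\label{cor:FK}
Let $1\le p<\infty$ and $0<\sigma<1$. If
\begin{equation}\label{eq:FK}
\|u\|_{\L^p}\le F\,|\{u\neq0\}|^{\sigma/d}\,[u]\qquad\text{for all }u\in\C_c^\infty(\R^d),
\end{equation}
then $C_\sigma(\mu)\le C(d,p)F^{d/N}$. This applies in each of the following cases.
\begin{enumerate}[(i)]
\item In polar coordinates $h=s\xi$ one has $\ddd\mu=s^{-1-\sigma p}\dd s\dd\varsigma(\xi)$, where $\varsigma$ is a finite symmetric measure on $\mathbb S^{d-1}$ whose support spans $\R^d$.
\item $\mu$ is the sum of the measures $|s|^{-1-\sigma_ip}\dd s$ on the coordinate axes $\R\mathbf e_i$, where $0<\sigma_i<1$ and $d/\sigma=\sum_i1/\sigma_i$.
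\item $\mu$ consists of atoms of mass $2^{j\sigma p}$ at $\pm2^{-j}\mathbf e_i$, for $j\in\Z$ and $1\le i\le d$.
\end{enumerate}
\end{corollary}

However, \eqref{eq:FK} is not necessary for \eqref{eq:GN}, and the bound $M(\lambda)\ge c\lambda^{d/\sigma}$ is not sufficient; see Proposition~\ref{prop:examples}. Both profiles are therefore needed.

Our next result concerns subsolutions. Its first part gives the optimal estimate for each jump measure, including those for which $V$ obeys no power law.

\begin{theorem}\label{thm:sub}
Let $1\le p<\infty$ and let $\mu$ be a jump measure. Let $0\ne f\in\L^p(\R^{1+2d})$ with $\en f<\infty$ satisfy $\cT f\le\Ds S+G$ as distributions, where $S\in\L^{p'}_\mu$ and $0\le G\in\L^{p'}(\R^{1+2d})$. Put
\[
A:=\en f,\qquad E:=A\,\|S\|_{\L^{p'}_\mu}+\int_{\R^{1+2d}}f_+G,\qquad W(s):=|\{f>s\}|.
\]
The following hold with constants $c,C>0$ depending only on $d$ and $p$.
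\begin{enumerate}[(i)]
\item For every $s>0$ with $W(s)>0$,
\begin{equation}\label{eq:universal}
s^{2d+2}\,W(s)^d\;V\Bigl(\frac{c\,s\,W(s)^{1/p}}{A}\Bigr)\le C\,E^{d+1}.
\end{equation}
Conversely, suppose that \eqref{eq:universal} holds for all solution pairs with a nondecreasing function $\widetilde V$ in place of $V$. Then $\widetilde V(c'\lambda)\le C'V(\lambda)$ for all $\lambda>0$, where $c',C'>0$ depend only on $d$ and $p$.
\item If $K:=K_\sigma(\mu)<\infty$, then
\begin{align}
\|f_+\|_{\L^{q,q_0}(\R^{1+2d})}&\le C\,(KA)^{d/N}E^{1-\theta},\label{eq:lorentz}\\
\|f_+\|_{\L^{q_1}_t\L^{q_2}_{x,v}}&\le C\,(KA)^{\frac1{1+\sigma}}E^{\frac{\sigma}{2(1+\sigma)}},\label{eq:mixed}
\end{align}
where
\[
\frac1{q_0}=\frac1q+\frac{\sigma}{2N},\qquad q_1=\frac{2p(1+\sigma)}{p\sigma+2},\qquad q_2=\frac{2dp(1+\sigma)}{d(p\sigma+2)-p\sigma}.
\]
\end{enumerate}
\end{theorem}

For a weak subsolution of \eqref{eq:pLap} one has $E\le A^p+\int f_+G$. A bounded measurable coefficient in $S$ only changes the factor in front of $A^p$.

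The same proof treats the second model of \cite{Nie}, which is built on $D_v^\sigma:=(-\Delta_v)^{\sigma/2}$. There, too, the restriction \eqref{eq:oldrange} and the smoothness assumption can be dropped.

\begin{theorem}\label{thm:bessel}
Let $0<\sigma<1$ and $1<p<\infty$. Suppose that $f,D_v^\sigma f\in\L^p(\R^{1+2d})$ and that $\cT f=D_v^\sigma S$ as distributions, with $S\in\L^{p'}(\R^{1+2d})$. Then
\[
\|f\|_{\L^q}\le2\|f\|_{\L^{q,q_0}}\le C(d,p,\sigma)\,\|D_v^\sigma f\|_{\L^p}^{\theta}\,\|S\|_{\L^{p'}}^{1-\theta}.
\]
\end{theorem}

We outline the argument. Let $u$ be a truncation of $f$ between two levels. Galilean boosts commute with $\cT$, so an energy estimate controls how the distance between $u$ and a boosted copy changes in time. A velocity shift $h$ that nearly preserves $u$ at one time therefore gives a boost that nearly preserves $u$ at nearby times. Two such boosts, coming from times $s$ and $s'$, differ by the shift $(s'-s)h$ in $x$. On a time interval $I$ we conclude that $u$ is spread over a volume $|I|^dM(\lambda)$ in $x$, while a typical velocity fibre has volume at least $m(\lambda)$. This accounts for the product $mM$.

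\subsection*{Literature.}
The closest work is \cite{Nie}, from which we take the form of \eqref{eq:GN}, its exponents, and the rescaling in $(t,x)$ used in Section~\ref{sec:gagliardo}. It builds on the inequality of Dietert, Niebel and Zacher \cite{DNZ} for local diffusion and on the critical trajectories of \cite{DMNZ}. In \cite{Nie,DNZ} the function $f$ is represented by kinetic convolutions, and the restriction on $p$ comes from Young's inequality.

For $p=2$, the gain of integrability for fractional diffusion goes back to Imbert and Silvestre \cite{IS}. Endpoint embeddings without smoothness assumptions are part of the theory of kinetic Sobolev spaces in \cite{AIN,AN}. Linear kinetic equations with singular stable jump measures are studied in \cite{CZ}. These works use fundamental solutions. We know of no earlier necessary and sufficient condition on the jump measure, even for $p=2$.

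Stationary Sobolev inequalities for general kernels and for measures on the coordinate axes can be found in \cite{Fog,CKa,CKi}. The factor $\sigma(1-\sigma)$ in the stationary fractional inequality is due to Bourgain, Brezis and Mironescu \cite{BBM} and to Maz'ya and Shaposhnikova \cite{MS}.

Several ingredients of our proof are classical. Composing two boosts is a finite form of H\"ormander's commutator argument \cite{Hor}; for energy methods based on this commutator see \cite{Bou,JLT,AL}. The use of Faber--Krahn profiles follows \cite{Gri}, and volume bounds obtained by averaging over translations follow \cite{CSC}. The summation over dyadic levels is Maz'ya's truncation method in the form of \cite{BCLS}.

\subsection*{Notation}
All functions are real valued, $f_+:=\max\{f,0\}$, and $p'\in(1,\infty]$ is the conjugate exponent. Unless stated otherwise, $c,C$ and the constants in $\lesssim$ and $\sim$ depend only on $d$ and $p$. In the Bessel case they may also depend on $\sigma$. For $H\in\mathrm{GL}_d(\R)$ we write $|h|_H:=|H^{-1}h|$. We use the Lorentz quasi-norm
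\[
\|f\|_{\L^{q,q_0}}:=\Bigl(\sum_{k\in\Z}\bigl(2^{kq}|\{|f|>2^k\}|\bigr)^{q_0/q}\Bigr)^{1/q_0},
\]
so that $\|f\|_{\L^q}\le2\|f\|_{\L^{q,q_0}}$ for $q_0\le q$. We fix a smooth nondecreasing function $\Phi$ with $\Phi=0$ on $(-\infty,1]$ and $\Phi=1$ on $[2,\infty)$. We also fix $0\le\chi\in\C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$.

\section{On the nonlocal energies}\label{sec:energies}

We treat both models at once, by means of an energy density $\Gamma$ acting in the velocity variable. In the \emph{Gagliardo case} we set
\[
\Gamma u(v):=\Bigl(\int_{\R^d}|\delta_hu(v)|^p\dd\mu(h)\Bigr)^{1/p}.
\]
In the \emph{Bessel case}, where $0<\sigma<1$ and $1<p<\infty$, we set
\[
\Gamma u(v):=\Bigl(\sum_{i\in\Z}\bigl(2^{-i\sigma}\mathsf d_iu(v)\bigr)^2\Bigr)^{1/2},
\qquad \mathsf d_iu(v):=\fint_{B_{2^i}}|\delta_hu(v)|\dd h .
\]
In both cases $[u]:=\|\Gamma u\|_{\L^p(\R^d)}$ and $\en f:=\|\Gamma f\|_{\L^p(\R^{1+2d})}$. These quantities are finite for test functions. They are positive for nonzero functions in $\L^p$, since such functions have no nonzero period.

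In the Bessel case, a theorem of Strichartz \cite{Str} gives
\begin{equation}\label{eq:strichartz}
[u]\sim\|D_v^\sigma u\|_{\L^p}\qquad\text{whenever }u,D_v^\sigma u\in\L^p(\R^d).
\end{equation}
The theorem is usually stated with a continuous radius and with $\|u\|_{\L^p}$ added on both sides. The dyadic and continuous square functions are pointwise comparable, and dilation removes the added terms. In the Bessel case we \emph{define} $m(\lambda):=M(\lambda):=c_0\lambda^{d/\sigma}$, with $c_0=c_0(d,p,\sigma)$ small enough for Lemma~\ref{lem:structure} below, and again $V:=mM$.

In the Gagliardo case, $M(\lambda)<\infty$ because large multiples of the identity are admissible. The bump $\chi_H:=\chi(H^{-1}\,\cdot\,)$ satisfies
\begin{equation}\label{eq:bump}
\|\delta_h\chi_H\|_{\L^p}\le C\min\{1,|h|_H\}\,\|\chi_H\|_{\L^p}.
\end{equation}
Hence, for some $c\le1$,
\begin{equation}\label{eq:mM}
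m(c\lambda)\le|B_1|\,M(\lambda)\qquad\text{for all }\lambda>0.
\end{equation}

\begin{lemma}\label{lem:support}
If $0\ne u\in\C_c^\infty(\R^d)$, then
\[
\bigl|\{h\in\R^d:\|\delta_hu\|_{\L^p}\le\tfrac12\|u\|_{\L^p}\}\bigr|\le2\,|\{u\ne0\}|.
\]
\end{lemma}

\begin{proof}
For $h$ in this set, the integral of $|u|^p$ over $\{v:u(v+h)=0\}$ is at most $\frac12\|u\|_{\L^p}^p$. Thus $\int|u(v)|^p\one_{\{u\ne0\}}(v+h)\dd v\ge\frac12\|u\|_{\L^p}^p$. Now integrate in $h$.
\end{proof}

\begin{lemma}\label{lem:structure}
The following properties hold in both cases.
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P1} If $u_j\in\C_c^\infty(\R^d)$ are finitely many functions and the sets $U_j:=\{u_j\ne0\}$ are pairwise disjoint, then
\[
\Bigl[\sum_ju_j\Bigr]^p\le C\sum_j\int_{U_j}(\Gamma u_j)^p\dd v .
\]
\item\label{P2} If $0\ne u\in\C_c^\infty(\R^d)$ and $\lambda[u]\le\|u\|_{\L^p}$, then $|\{u\ne0\}|\ge m(\lambda)$.
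\item\label{P3} Let $u\in\C_c^\infty(\R^{1+2d})$, let $I$ be an interval, let $\lambda>0$, and assume that $b:=\lambda\|\Gamma u\|_{\L^p(I\times\R^{2d})}>0$. Then there are $h_1,\dots,h_d\in\R^d$ with
\[
\|\delta_{h_i}u\|_{\L^p(I\times\R^{2d})}\le2b,\qquad|\det(h_1,\dots,h_d)|\ge d^{-d/2}M(\lambda).
\]
They can be chosen linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u=\sum_ju_j$ as in \ref{P1} we have
\begin{equation}\label{eq:two-ends}
|u(w)-u(w')|\le\sum_j\one_{U_j}(w)|u_j(w)-u_j(w')|+\sum_j\one_{U_j}(w')|u_j(w)-u_j(w')|,
\end{equation}
and each sum contains at most one nonzero term.

\emph{Gagliardo case.} Take $w=v$ and $w'=v+h$ in \eqref{eq:two-ends}. The map $(v,h)\mapsto(v+h,-h)$ preserves $\ddd v\otimes\mu$ and exchanges the two sums. This proves \ref{P1} with $C=2^p$. Property \ref{P2} is the definition of $m$.

For \ref{P3}, let $\omega(h):=\|\delta_hu\|_{\L^p(I\times\R^{2d})}$. This function is continuous and subadditive, and $U:=\{\omega\le2b\}$ is a closed neighbourhood of $0$. If $U$ is unbounded, it contains $d$-tuples with arbitrarily large determinant, and we are done. Otherwise choose $h_1,\dots,h_d\in U$ that maximise $|\det(h_1,\dots,h_d)|$, and let $H$ have the columns $\sqrt d\,h_i$. By Cramer's rule, every $h\in U$ is a combination of the $h_i$ with coefficients in $[-1,1]$. Thus $|h|_H\le1$ on $U$.

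Given $h\ne0$, put $j:=\lfloor1/|h|_H\rfloor+1$. Then $jh\notin U$, so
\[
\omega(h)\ge\frac{\omega(jh)}j>\frac{2b}j\ge b\min\{1,|h|_H\}.
\]
Since $\int\omega^p\dd\mu=(b/\lambda)^p$, the matrix $H$ is admissible in the definition of $M(\lambda)$. This proves \ref{P3}.

\emph{Bessel case.} Let $\mathsf o_iu(v)$ be the mean of $|u(w)-u(w')|$ over $w,w'\in B_{2^i}(v)$. Telescoping the means of $u$ over the balls $B_{2^l}(v)$, $l\le i$, gives $\mathsf d_iu\le C\sum_{l\le i}\mathsf o_lu$. By Young's inequality for sequences,
\[
\Gamma u\le C\Bigl(\sum_i(2^{-i\sigma}\mathsf o_iu)^2\Bigr)^{1/2}.
\]
For $w\in B_{2^i}(v)$ we have $B_{2^i}(v)\subset B_{2^{i+1}}(w)$. So \eqref{eq:two-ends} yields
\[
\mathsf o_iu\le2^{d+1}\mathcal M\Bigl(\sum_j\one_{U_j}\mathsf d_{i+1}u_j\Bigr),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. By the Fefferman--Stein theorem \cite{FS}, $\mathcal M$ is bounded on $\L^p(\R^d;\ell^2)$. Therefore $[u]\le C\|\sum_j\one_{U_j}\Gamma u_j\|_{\L^p}$, which is \ref{P1}.

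A test function $u$ is the convolution of $D_v^\sigma u$ with a multiple of $|v|^{\sigma-d}$, and $\|\delta_h|\cdot|^{\sigma-d}\|_{\L^1}=C|h|^\sigma$. Together with \eqref{eq:strichartz} this gives $\|\delta_hu\|_{\L^p}\le C_0|h|^\sigma[u]$. Now \ref{P2} follows from Lemma~\ref{lem:support}, and \ref{P3} holds with $h_i=(2\lambda/C_0)^{1/\sigma}\mathbf e_i$, provided that $c_0$ is small.
\end{proof}

\begin{lemma}\label{lem:truncation}
Let $g\in\C^\infty(\R^d)$ with $\{g>0\}$ bounded, and let $\Psi\in\{\Phi,\Phi'\}$. Then
\[
\sum_{k\in\Z}2^{kp}\,[\Psi(2^{-k}g)]^p\le C\,[g]^p .
\]
\end{lemma}

\begin{proof}
For $a>1$ and $b\in\R$ we have $|\Psi(a)-\Psi(b)|\le C|a-b|/a$. If $a\le4$, this is Lipschitz continuity. If $a>4$, the left-hand side vanishes unless $b<2$, in which case $|a-b|\ge a/2$.

Hence $\Gamma(\Psi(2^{-k}g))\le C\,\Gamma g/g$ on $\{g>2^k\}$, and $\Psi(2^{-k}g)$ vanishes elsewhere. By \ref{P1} for a single function, the sum in the statement is at most
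\[
C\int_{\{g>0\}}\sum_{k:\,2^k<g}\Bigl(\frac{2^k}{g}\Bigr)^p(\Gamma g)^p\dd v\le C\,[g]^p.\qedhere
\]
\end{proof}

\section{Galilean boosts}\label{sec:boosts}

Everything in this section applies to both models.

\subsection{The variation of a function}
Let $r$ be the least even integer with $r\ge p$. For $z=(y,h)\in\R^{2d}$ define
\[
\tau_zu(t,x,v):=u(t,x+y+th,v+h).
\]
The operator $\tau_z$ commutes with $\cT$ and $\Gamma$. At each fixed time it is a translation of $\R^{2d}$, and $\tau_z\tau_{z'}=\tau_{z+z'}$.

For $u\in\C_c^\infty(\R^{1+2d})$ with $0\le u\le1$ we set
\begin{gather*}
n(t):=\|u(t)\|_{\L^r(\R^{2d})}^r,\qquad \ell(t):=|\{u(t)\ne0\}|,\\
\omega_t(z):=\|(u-\tau_zu)(t)\|_{\L^r(\R^{2d})},\qquad
\Delta(s,t):=\sup_{z\in\R^{2d}}|\omega_t(z)^r-\omega_s(z)^r|.
\end{gather*}
The function $\omega_t$ is even and subadditive, and $\Delta$ satisfies the triangle inequality. For large $|y|$ we have $\omega_t(y,0)^r=2n(t)$ for all $t$, so
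\begin{equation}\label{eq:n-Delta}
2\,|n(t)-n(s)|\le\Delta(s,t).
\end{equation}
The \emph{variation} of $u$ is
\[
\Var(u):=\sup\sum_j\Delta(s_j,t_j),
\]
where the supremum is taken over finite families of disjoint bounded intervals $(s_j,t_j)$. By \eqref{eq:n-Delta},
\begin{equation}\label{eq:n-Var}
\sup_tn(t)\le\Var(u).
\end{equation}
Integrate $\cT\bigl((u-\tau_zu)^r\bigr)$ over $\R^{2d}$, and apply $\tau_{-z}$ in the term containing $\tau_z\cT u$. As $r-1$ is odd, the result is
\begin{equation}\label{eq:derivative}
\frac{\ddd}{\ddd t}\,\omega_t(z)^r=\int_{\R^{2d}}\Theta_z(u)\,\cT u\dd(x,v),
\end{equation}
where
\[
\Theta_z(u):=r(u-\tau_zu)^{r-1}+r(u-\tau_{-z}u)^{r-1}.
\]
Since $|\Theta_z(u)|\le2r$, we have $\Delta(s,t)\le C_u|t-s|$ with a constant depending on $u$.

\subsection{The energy estimate}
We work under the following hypothesis on $f\in\L^p(\R^{1+2d})$ and $0\le G\in\L^{p'}(\R^{1+2d})$. There are numbers $A>0$ and $B\ge0$ such that $\en f\le A$ and
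\begin{equation}\label{eq:H}\tag{H}
-\int f\,\cT\varphi\le B\,\en\varphi+\int G\varphi\qquad\text{for all }0\le\varphi\in\C_c^\infty(\R^{1+2d}).
\end{equation}
We then write $E:=AB+\int f_+G$.

\begin{prop}\label{prop:energy}
Assume \eqref{eq:H}, and assume that $f$ is smooth and tends to zero at infinity. Let $s_0>0$, $g:=f-s_0$ and $u_k:=\Phi(2^{-k}g)$. Then
\[
\sum_{k\in\Z}2^{kp}\en{u_k}^p\le CA^p,\qquad\sum_{k\in\Z}4^k\Var(u_k)\le CE .
\]
\end{prop}

\begin{proof}
The set $\{g>0\}$ is bounded, so $u_k$ and $w_k:=\Phi'(2^{-k}g)$ are test functions. Since $\Gamma g=\Gamma f$, Lemma~\ref{lem:truncation}, integrated in $(t,x)$, gives
\begin{equation}\label{eq:levels}
\sum_k2^{kp}\bigl(\en{u_k}^p+\en{w_k}^p\bigr)\le CA^p .
\end{equation}

Fix finitely many levels $k$. For each of them fix finitely many disjoint bounded open intervals $I_{kj}$, vectors $z_{kj}\in\R^{2d}$, and functions $\zeta_{kj}\in\C_c^\infty(I_{kj})$ with $|\zeta_{kj}|\le1$. Put
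\[
\varphi_k:=2^kw_k\Bigl(2r+\sum_j\zeta_{kj}(t)\,\Theta_{z_{kj}}(u_k)\Bigr),\qquad\varphi:=\sum_k\varphi_k .
\]
Then $0\le\varphi_k\le C2^k$, and $\varphi_k$ vanishes outside $\{2^k<g<2^{k+1}\}$. These sets are disjoint, so $0\le\varphi\le Cf_+$.

For given $k$ and $t$, at most one $\zeta_{kj}(t)$ is nonzero. Let $z$ be the corresponding vector, or $z=0$ if there is none. At that time,
\[
|\delta_h\varphi_k|\le C2^k\bigl(|\delta_hw_k|+|\delta_hu_k|+|\delta_h\tau_zu_k|+|\delta_h\tau_{-z}u_k|\bigr).
\]
The same bound holds with $\Gamma$ in place of $|\delta_h\,\cdot\,|$. We take $p$-th powers and integrate first in $(x,v)$, which removes $\tau_{\pm z}$, and then in $t$. This gives
\[
\en{\varphi_k}^p\le C2^{kp}\bigl(\en{w_k}^p+\en{u_k}^p\bigr).
\]
By \ref{P1} and \eqref{eq:levels}, $\en\varphi\le CA$.

We now insert $\varphi$ into \eqref{eq:H}. We have $w_k\cT f=2^k\cT u_k$ and $\int\cT u_k=0$. Writing $\omega^k_t$ for the function $\omega_t$ of $u_k$, we obtain from \eqref{eq:derivative}
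\[
\sum_k4^k\sum_j\int_\R\zeta_{kj}(t)\,\frac{\ddd}{\ddd t}\omega_t^k(z_{kj})^r\dd t=\int\varphi\,\cT f\le CE .
\]
Let $\zeta_{kj}\to\pm\one_{I_{kj}}$ pointwise, with the sign of the increment of $\omega^k_t(z_{kj})^r$ over $I_{kj}$. Then take the supremum over the vectors, the intervals and the finite sets of levels.
\end{proof}

\subsection{The volume bound}
The next proposition contains the geometry. It does not use the equation.

\begin{prop}\label{prop:volume}
Let $u\in\C_c^\infty(\R^{1+2d})$ with $0\le u\le1$. There are measurable functions $e,\alpha\colon\{n>0\}\to(0,\infty)$ with
\[
\int_{\{n>0\}}e\dd t\le C\Var(u),\qquad\int_{\{n>0\}}\alpha\dd t\le C\en u^p,
\]
such that
\begin{equation}\label{eq:volume}
\Bigl(\frac{n(t)}{e(t)}\Bigr)^{d}\;V\biggl(\Bigl(\frac{n(t)}{\alpha(t)}\Bigr)^{1/p}\biggr)\le C\,\ell(t)\qquad\text{whenever }n(t)>0 .
\end{equation}
\end{prop}

\begin{proof}
Put $\varepsilon:=1/(16d)$, $\eta:=\varepsilon^r/4$ and $C_1:=2^{p+2}\varepsilon^{-r}$.

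\emph{Step 1: a partition in time.} Take a point $t_0$ in a component of the bounded open set $\{n>0\}$. Given $t_j$, let $t_{j+1}$ be the least $t>t_j$ with $\Delta(t_j,t)=\eta\,n(t_j)$. It exists by continuity and \eqref{eq:n-Delta}. The latter also shows that $|n-n(t_j)|\le\frac12n(t_j)$ on $[t_j,t_{j+1}]$. Thus $t_{j+1}$ lies in the same component. Since $t_{j+1}-t_j\ge\eta\,n(t_j)/C_u$, the points $t_j$ converge to a zero of $n$, that is, to the right end of the component.

We do the same backwards from $t_0$, and in every component. This writes $\{n>0\}$ as a countable union of compact intervals $I$ with disjoint interiors. Let $n_I$ be the value of $n$ at the endpoint from which $I$ was constructed. Then $\eta\sum_In_I\le\Var(u)$, and
\begin{equation}\label{eq:on-I}
\tfrac12n_I\le n(t)\le\tfrac32n_I,\qquad\Delta(s,t)\le2\eta\,n_I\le\varepsilon^rn(t)\qquad\text{for }s,t\in I .
\end{equation}
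Let $a(t):=\int_{\R^d}[u(t,x,\cdot)]^p\dd x$. For $t\in I$ define
\[
e(t):=\frac{n(t)}{|I|},\qquad\alpha(t):=C_1\Bigl(a(t)+\fint_Ia(s)\dd s\Bigr),
\]
assigning a common endpoint to either interval. The two integral bounds follow.

From now on fix $t\in I$, and put $\lambda:=(n(t)/\alpha(t))^{1/p}$. We must show that
\begin{equation}\label{eq:goal}
|I|^d\,M(\lambda)\,m(\lambda)\le C\,\ell(t).
\end{equation}

\emph{Step 2: almost invariance in $x$.} Property \ref{P3} provides a basis $h_1,\dots,h_d$ with $|\det(h_1,\dots,h_d)|\ge d^{-d/2}M(\lambda)$ and
\[
\int_I\|\delta_{h_i}u(s)\|_{\L^p(\R^{2d})}^p\dd s\le2^p\lambda^p\int_Ia(s)\dd s\le\frac{|I|}4\,\varepsilon^rn(t).
\]
By Chebyshev's inequality, the set $J_i:=\{s\in I:\|\delta_{h_i}u(s)\|_{\L^p}^p\le\varepsilon^rn(t)\}$ has measure at least $\frac34|I|$. Since $|\delta_hu|\le1$ and $r\ge p$,
\[
\omega_s(-sh_i,h_i)^r=\|\delta_{h_i}u(s)\|_{\L^r}^r\le\varepsilon^rn(t)\qquad\text{for }s\in J_i .
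\]
By \eqref{eq:on-I} this bound transfers to time $t$:
\[
\omega_t(-sh_i,h_i)\le2\varepsilon\,n(t)^{1/r}\qquad\text{for }s\in J_i.
\]

Let $|\vartheta|<\frac12|I|$. The sets $J_i$ and $J_i+\vartheta$ lie in an interval of length less than $\frac32|I|$, so they intersect. Hence $\vartheta=s'-s$ with $s,s'\in J_i$, and
\[
(\vartheta h_i,0)=(-sh_i,h_i)-(-s'h_i,h_i).
\]
It follows that $\omega_t(\vartheta h_i,0)\le4\varepsilon\,n(t)^{1/r}$. Adding the $d$ directions, we obtain
\begin{equation}\label{eq:Y}
\omega_t(y,0)\le\tfrac14\,n(t)^{1/r}\qquad\text{for all }y\in Y:=\Bigl\{\sum_i\vartheta_ih_i:|\vartheta_i|<\tfrac12|I|\Bigr\}.
\end{equation}
Here $|Y|>0$ and $|Y|\ge d^{-d/2}|I|^dM(\lambda)$.

\emph{Step 3: choice of a velocity fibre.} Let
\[
P(x):=\|u(t,x,\cdot)\|_{\L^r(\R^d)},\qquad\overline P(x):=\fint_YP(x+y)\dd y .
\]
Then $\int P^r=n(t)$, and $\overline P{}^{\,r}\le n(t)/|Y|$ by Jensen's inequality. By \eqref{eq:Y} and the triangle inequality, $\|P-\overline P\|_{\L^r}\le\frac14n(t)^{1/r}$. Put $X:=\{x:P(x)^r\le2^rn(t)/|Y|\}$. Outside $X$ we have $P>2\overline P$, and so $P\le2|P-\overline P|$. Consequently
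\[
\int_XP^r\dd x\ge(1-2^{-r})\,n(t)\ge\tfrac34n(t).
\]
Let $\ell_x:=|\{v:u(t,x,v)\ne0\}|$. Since $\int\ell_x\dd x=\ell(t)$ and $\lambda^pa(t)\le n(t)/C_1$,
\[
\int_{\R^d}\Bigl(\frac{n(t)}{4\ell(t)}\,\ell_x+\lambda^p[u(t,x,\cdot)]^p\Bigr)\dd x\le\tfrac12n(t).
\]
Thus there is $x\in X$ with
\[
\frac{n(t)}{4\ell(t)}\,\ell_x+\lambda^p[u(t,x,\cdot)]^p<P(x)^r\le\|u(t,x,\cdot)\|_{\L^p}^p .
\]
Property \ref{P2} applies to $u(t,x,\cdot)$ and gives
\[
m(\lambda)\le\ell_x\le\frac{4\ell(t)}{n(t)}P(x)^r\le\frac{2^{r+2}\ell(t)}{|Y|}.
\]
With the lower bound for $|Y|$, this is \eqref{eq:goal}.
\end{proof}

\subsection{Mollification}

\begin{lemma}\label{lem:mollify}
Assume \eqref{eq:H}. There are smooth functions $f_j$ tending to zero at infinity, and functions $G_j$, that satisfy \eqref{eq:H} with the same $A$ and $B$, such that $f_j\to f$ almost everywhere and $\int(f_j)_+G_j\to\int f_+G$.
\end{lemma}

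\begin{proof}
Let $0\le\psi_j\in\C_c^\infty(\R^{1+2d})$ be a standard approximate identity. Define
\[
f_j(t,x,v):=\int_{\R^{1+2d}}\psi_j(s,y,h)\,f(t+s,x+y+th,v+h)\dd(s,y,h),
\]
and define $G_j$ in the same way. The maps $(t,x,v)\mapsto(t+s,x+y+th,v+h)$ preserve Lebesgue measure, and composition with them commutes with $\cT$ and $\Gamma$. Each translate of $(f,G)$ therefore satisfies \eqref{eq:H}. So does the average, and $\en{f_j}\le A$ by Minkowski's inequality.

A change of variables moves the dependence on $(t,x,v)$ to $\psi_j$, so $f_j$ is smooth. The map $f\mapsto f_j$ is bounded from $\L^p$ to $\L^\infty$ and preserves compactness of supports. By density, $f_j$ tends to zero at infinity. Finally, $f_j\to f$ in $\L^p$, while $G_j$ is bounded in $\L^{p'}$ and converges weakly-$*$ to $G$. It remains to pass to a subsequence.
\end{proof}

\section{Proofs of the kinetic inequalities}\label{sec:proofs}

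\subsection{Summation over levels}

\begin{prop}\label{prop:upper}
Assume \eqref{eq:H}, in either model. Then \eqref{eq:universal} holds. If $V(\lambda)\ge(\lambda/K)^{2d/\sigma}$ for all $\lambda>0$, then \eqref{eq:lorentz} and \eqref{eq:mixed} hold as well.
\end{prop}

\begin{proof}
We may assume that $f$ is smooth and tends to zero at infinity. Indeed, the functions of Lemma~\ref{lem:mollify} satisfy $\liminf_j|\{f_j>s\}|\ge W(s)$. Since $V$ is nondecreasing, \eqref{eq:universal} passes to the limit after a change of constants. The other two estimates pass to the limit by Fatou's lemma.

\emph{Proof of \eqref{eq:universal}.} Multiplying $f$ and $G$ by $2/s$, we may take $s=2$. Use Proposition~\ref{prop:energy} with $g=f-1$. Put $W_k:=|\{g>2^k\}|$ and $\Lambda:=2^{p+4}$. The numbers $W_k$ are bounded and $W_0=W(2)>0$. Hence there is a largest $k\le-1$ with $W_k\le\Lambda W_{k+1}$. For this $k$,
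\begin{equation}\label{eq:good-level}
W':=W_{k+1}\ge\Lambda^{-k-1}W_0 .
\end{equation}
Apply Proposition~\ref{prop:volume} to $u=u_k$. We have $\int n\ge W'$ and $\int\ell\le\Lambda W'$. Comparing integrals over $\{n>0\}$, we find a time $t$ with $n(t)>0$ and
\[
\frac{\ell(t)}{\Lambda W'}+\frac{e(t)}{\int e}+\frac{\alpha(t)}{\int\alpha}\le\frac{3n(t)}{W'} .
\]
By Proposition~\ref{prop:energy} and \eqref{eq:n-Var}, at this time
\[
\frac ne\ge\frac{c\,4^kW'}{E},\qquad\frac n\alpha\ge\frac{c\,2^{kp}W'}{A^p},\qquad\ell\le3\Lambda n\le C4^{-k}E .
\]
Inserting these bounds into \eqref{eq:volume} gives
\[
4^{k(d+1)}(W')^d\;V\Bigl(\frac{c\,2^k(W')^{1/p}}A\Bigr)\le CE^{d+1}.
\]
By \eqref{eq:good-level}, $2^k(W')^{1/p}\ge\frac12W_0^{1/p}$ and $4^{k(d+1)}(W')^d\ge4^{-d-1}W_0^d$. This proves \eqref{eq:universal}.

\emph{Proof of \eqref{eq:mixed}.} Put
\[
\gamma:=\frac{2d}{p\sigma},\qquad\beta:=\frac1{d+\gamma}=\frac{p\sigma}{d(p\sigma+2)}\le\frac p{p+2}.
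\]
Then $d\beta+\gamma\beta=1$ and
\begin{equation}\label{eq:relations}
q_1=2d\beta+p\gamma\beta,\qquad q_2=\frac{q_1}{1-\beta},\qquad q=q_1+2\beta,\qquad q_0=\frac q{1+\beta}.
\end{equation}
These four exponents and $1-\beta$ stay in a compact subset of $(0,\infty)$ as $\sigma$ varies. They therefore introduce no dependence on $\sigma$ in the constants below.

Let $s_0>0$, let $g$ and $u_k$ be as in Proposition~\ref{prop:energy}, and put $\ell_k(t):=|\{g(t)>2^k\}|$. For $u=u_k$, estimate \eqref{eq:volume} and the assumption on $V$ give $n^{d+\gamma}\le C\ell\,e^d(K^p\alpha)^\gamma$. Moreover $n\ge\ell_{k+1}$ and $\ell\le\ell_k$. We raise to the power $\beta$ and apply H\"older's inequality in $t$. With the convention $0/0=0$,
\[
\int_\R\frac{\ell_{k+1}}{\ell_k^{\beta}}\dd t\le C\Var(u_k)^{d\beta}\bigl(K\en{u_k}\bigr)^{p\gamma\beta}.
\]
H\"older's inequality in $k$, \eqref{eq:relations} and Proposition~\ref{prop:energy} now give
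\[
\sum_k2^{kq_1}\int_\R\frac{\ell_{k+1}}{\ell_k^{\beta}}\dd t\le CR,\qquad R:=E^{d\beta}(KA)^{p\gamma\beta}.
\]
Put $b_k:=2^{kq_1}\int\ell_k^{1-\beta}\dd t$ and $\Sigma:=\sum_kb_k$. This sum is finite because $g$ and $\{g>0\}$ are bounded. From $\ell_{k+1}^{1-\beta}=(\ell_{k+1}/\ell_k^{\beta})^{1-\beta}(\ell_k^{1-\beta})^\beta$ and H\"older's inequality in $(k,t)$ we get $2^{-q_1}\Sigma\le(CR)^{1-\beta}\Sigma^\beta$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma\le CR .
\end{equation}
Since $q_1/q_2=1-\beta\le1$,
\[
\int_\R\|g_+(t)\|_{\L^{q_2}}^{q_1}\dd t\le\int_\R\Bigl(\sum_k2^{(k+1)q_2}\ell_k\Bigr)^{1-\beta}\dd t\le2^{q_1}\Sigma\le CR.
\]
We have $p\gamma\beta/q_1=1/(1+\sigma)$ and $d\beta/q_1=\sigma/(2+2\sigma)$. Letting $s_0\downarrow0$ proves \eqref{eq:mixed}.

\emph{Proof of \eqref{eq:lorentz}.} Put $a_k:=4^k\sup_t\ell_k(t)$. By \eqref{eq:n-Var}, $a_k\le4^k\Var(u_{k-1})$, so $\sum_ka_k\le CE$. By \eqref{eq:relations}, $2^{kq}|\{g>2^k\}|\le a_k^\beta b_k$. H\"older's inequality and \eqref{eq:Sigma} yield
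\[
\|g_+\|_{\L^{q,q_0}}^q\le\Bigl(\sum_k(a_k^\beta b_k)^{\frac1{1+\beta}}\Bigr)^{1+\beta}\le\Bigl(\sum_ka_k\Bigr)^\beta\,\Sigma\le CE^{(d+1)\beta}(KA)^{p\gamma\beta}.
\]
Since $\beta/q=\sigma/(2N)$, we have $(d+1)\beta/q=1-\theta$ and $p\gamma\beta/q=d/N$. Let $s_0\downarrow0$.
\end{proof}

\subsection{Diffusion of Gagliardo type}\label{sec:gagliardo}

The lower bounds come from the following solution pairs.

\begin{prop}\label{prop:test}
Let $\lambda>0$ and $V'>V(\lambda)$. Put $\lambda_*:=\max\{\lambda,(4/\mu(\R^d))^{1/p}\}$, so that $\lambda_*=\lambda$ if $\mu$ has infinite mass. There are $W\in(0,V']$ and a solution pair $(f,S)$ with $f\in\C_c^\infty(\R^{1+2d})$ such that
\[
|\{f\ge1\}|\ge W,\qquad\en f\le C\lambda_*^{-1}W^{1/p},\qquad\|S\|_{\L^{p'}_\mu}\le C\lambda_*W^{1/p'} .
\]
\end{prop}

\begin{proof}
There are $0\ne u_0\in\C_c^\infty(\R^d)$ and $H\in\mathrm{GL}_d(\R)$ with
\[
\lambda_*[u_0]\le8\|u_0\|_{\L^p},\quad\lambda_*^p\int\min\{1,|h|_H\}^p\dd\mu\le1,\quad|\{u_0\ne0\}|\,|\det H|\le V' .
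\]
If $\lambda_*=\lambda$, this follows from the definition of $V$. Otherwise $\lambda_*^p\mu(\R^d)=4$, and the first condition holds for every $u_0$. We then choose $H$ first, and $u_0$ with small support.

Since $\lambda_*^p\mu(\R^d)\ge4$, by continuity there is $\rho\in(0,1)$ such that $\kappa(h):=\min\{1,|h|_H/\rho\}$ satisfies $\lambda_*^p\int\kappa^p\dd\mu=2$. As $\lambda_*^p\,\mu(\{|h|_H>1\})\le1$,
\begin{equation}\label{eq:Z}
Z:=\int_{\{|h|_H\le1\}}\kappa^p\dd\mu\ge\lambda_*^{-p}.
\end{equation}

\emph{Step 1: localising and flattening $u_0$.} By \eqref{eq:bump}, $\lambda_*[\chi_{\rho H}]\le C\|\chi_{\rho H}\|_{\L^p}$. For $u^y(v):=\chi_{\rho H}(v)u_0(v+y)$, Fubini's theorem gives
\begin{align*}
\int\|u^y\|_{\L^p}^p\dd y&=\|\chi_{\rho H}\|_{\L^p}^p\|u_0\|_{\L^p}^p,\\
\int[u^y]^p\dd y&\le2^p\bigl([\chi_{\rho H}]^p\|u_0\|_{\L^p}^p+\|\chi_{\rho H}\|_{\L^p}^p[u_0]^p\bigr).
\end{align*}
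So for some $y$ and some sign, $u_1:=\pm u^y\neq0$ satisfies $\lambda_*[u_1]\le C\|(u_1)_+\|_{\L^p}$. Put $U_k:=\Phi(2^{-k}u_1)$. By Lemma~\ref{lem:truncation},
\[
\sum_k2^{kp}\bigl(\lambda_*^p[U_k]^p+|\{U_k\ne0\}|\bigr)\le C\|(u_1)_+\|_{\L^p}^p\le C\sum_k2^{kp}|\{U_k=1\}| .
\]
Hence one of the functions $u:=U_k$ satisfies
\begin{equation}\label{eq:flat}
m_0:=|\{u=1\}|>0,\qquad\lambda_*^p[u]^p+|\{u\ne0\}|\le Cm_0 .
\end{equation}
It takes values in $[0,1]$ and is supported in $\{|v|_H<\rho\}$. Moreover $m_0\le|\{u_0\ne0\}|$, so $W:=m_0|\det H|\le V'$.

\emph{Step 2: an averaging operator.} For $0<|h|_H\le1$ let $j(h):=\lceil2\rho/|h|_H\rceil$. Then
\[
2\rho\le|j(h)h|_H\le3,\qquad j(h)\kappa(h)\le3 .
\]
Let $\nu$ be the image of the probability measure $Z^{-1}\kappa^p\one_{\{|h|_H\le1\}}\mu$ under $h\mapsto j(h)h$. Let $\varphi\in\C_c^\infty(\R^d)$. From $\|\delta_{jh}\varphi\|_{\L^p}\le j\|\delta_h\varphi\|_{\L^p}$ and \eqref{eq:Z} we get $\int\|\delta_h\varphi\|_{\L^p}^p\dd\nu\le(3\lambda_*[\varphi])^p$. The operator $Qw:=w-\nu*w$ therefore satisfies
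\begin{equation}\label{eq:Q}
\Bigl|\int\varphi\,Qw\dd v\Bigr|=\Bigl|\iint w\,\delta_h\varphi\dd v\dd\nu(h)\Bigr|\le3\lambda_*\|w\|_{\L^{p'}}[\varphi].
\end{equation}
On $\{u=1\}$ we have $\nu*u=0$, so $Q^2u=u-2\nu*u+\nu*\nu*u\ge1$ there. Also $[Q^2u]\le4[u]$.

Let $\pi_i(v):=(H^{-1}v)_i$. By linearity of $\pi_i$, we have $\pi_iQw=Q(\pi_iw)-(\pi_i\nu)*w$. Since convolutions commute,
\[
\pi_iQ^2u=Qw_i,\qquad w_i:=\pi_iQu-(\pi_i\nu)*u\qquad(1\le i\le d).
\]
Put also $w_0:=Qu$. We have $|\pi_i|\le4$ on the supports of $Qu$ and $\nu$. So \eqref{eq:flat} gives $\|w_i\|_{\L^{p'}}\le Cm_0^{1/p'}$ for $0\le i\le d$.

\emph{Step 3: the pair.} Fix $\zeta\in\C_c^\infty(\R^{1+d})$ equal to $1$ on a unit cube, and let
\[
f(t,x,v):=\zeta(t,H^{-1}x)\,Q^2u(v).
\]
The first two assertions follow from Step~2 and \eqref{eq:flat}. With $\partial_0:=\partial_t$,
\[
\cT f=\sum_{i=0}^d(\partial_i\zeta)(t,H^{-1}x)\,Qw_i(v).
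\]
By \eqref{eq:Q} and H\"older's inequality, $|\int\varphi\,\cT f|\le C\lambda_*W^{1/p'}\en\varphi$ for every $\varphi\in\C_c^\infty(\R^{1+2d})$. The measure $\mu$ is $\sigma$-finite, so the Hahn--Banach and Riesz representation theorems provide $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Hypothesis \eqref{eq:H} holds with $B=\|S\|_{\L^{p'}_\mu}$. Proposition~\ref{prop:upper} therefore gives \eqref{eq:universal}, \eqref{eq:lorentz} and \eqref{eq:mixed}.

For the converse in (i), take the pair of Proposition~\ref{prop:test} and $s=\frac12$. Then $W(s)\ge W$, $sW(s)^{1/p}/A\gtrsim\lambda$ and $E\lesssim W$. Thus $W^d\,\widetilde V(c'\lambda)\le C'W^{d+1}$, and so $\widetilde V(c'\lambda)\le C'V'$. Let $V'\downarrow V(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:lorentz} to $\pm f$ with $G=0$. Since $d/N+1-\theta=\theta$, this gives the upper bound in \eqref{eq:two-sided}.

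Now suppose that \eqref{eq:GN} holds for some $(q,\theta)\in(0,\infty]\times[0,1]$ and some $C_*<\infty$. If $(f,S)$ is a solution pair and $b>0$, then so is $\bigl(f(bt,bx,v),\,bS(bt,bx,v,h)\bigr)$. Taking a pair from Proposition~\ref{prop:test} and letting $b\to0$ and $b\to\infty$, we find that
\begin{equation}\label{eq:scaling}
\frac\theta p+\frac{1-\theta}{p'}-\frac1q=\frac{1-\theta}{d+1}.
\end{equation}
The pairs of Proposition~\ref{prop:test} have $\|f\|_{\L^q}\ge W^{1/q}$. Inserting them into \eqref{eq:GN} and using \eqref{eq:scaling}, we obtain
\begin{equation}\label{eq:necessary}
\lambda_*^{2\theta-1}\le C\,C_*\,(V')^{\frac{1-\theta}{d+1}}\qquad\text{for all }\lambda>0,\ V'>V(\lambda).
\end{equation}
For the exponents \eqref{eq:exponents} we have $2\theta-1=d/N$ and $(1-\theta)/(d+1)=\sigma/(2N)$. Since $\lambda_*\ge\lambda$, \eqref{eq:necessary} gives the lower bound in \eqref{eq:two-sided}.

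It remains to exclude other exponents. Letting $\lambda\to\infty$ in \eqref{eq:necessary} shows that $\theta<1$. Then $V(\lambda)>0$ for all $\lambda$. A finite measure has $M(\lambda)=0$ for small $\lambda$, so $\mu(\R^d)=\infty$ and $\lambda_*=\lambda$. For each $\varepsilon>0$,
\[
\lambda^p\int\min\Bigl\{1,\frac{|h|}{\varepsilon\lambda}\Bigr\}^p\dd\mu=\int\min\Bigl\{\lambda,\frac{|h|}\varepsilon\Bigr\}^p\dd\mu\longrightarrow0\qquad\text{as }\lambda\to0 .
\]
Thus $M(\lambda)=o(\lambda^d)$, and $V(\lambda)=o(\lambda^{2d})$ by \eqref{eq:mM}. Now \eqref{eq:necessary} forces $2\theta-1>2d(1-\theta)/(d+1)$. This means that
\[
\sigma:=\frac{2d(1-\theta)}{(d+1)(2\theta-1)}\in(0,1).
\]
Solving this for $\theta$, and then \eqref{eq:scaling} for $q$, gives \eqref{eq:exponents}.
\end{proof}

\subsection{Diffusion of Bessel type}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
By \eqref{eq:strichartz}, applied for almost every $(t,x)$, we have $\en f\le C\|D_v^\sigma f\|_{\L^p}$. For test functions $\varphi$ it also gives
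\[
\Bigl|\int f\,\cT\varphi\Bigr|=\Bigl|\int S\,D_v^\sigma\varphi\Bigr|\le C\|S\|_{\L^{p'}}\en\varphi .
\]
So $\pm f$ satisfy \eqref{eq:H} with $G=0$. Since $V(\lambda)=c_0^2\lambda^{2d/\sigma}$, Proposition~\ref{prop:upper} gives \eqref{eq:lorentz} for $\pm f$, which is the assertion.
\end{proof}

\appendix

\section{Estimates for the profiles}

The following property of moduli of continuity is well known; compare \cite{KL}. We include the short proof.

\begin{lemma}\label{lem:modulus}
Let $\omega\colon\R\to[0,\infty)$ be continuous, even and subadditive, and let $0<\sigma<1$. For all $R>0$,
\[
\omega(R)^p\le24^pp\,\sigma(1-\sigma)\,R^{\sigma p}\int_0^\infty\frac{\omega(s)^p}{s^{1+\sigma p}}\dd s .
\]
\end{lemma}

\begin{proof}
Let $\overline\omega(s):=\max_{[0,s]}\omega$. For $0\le s'\le s$, average $\omega(s')\le\omega(s'+b)+\omega(b)$ over $b\in(s,2s)$. This gives $\overline\omega(s)\le4\fint_1^3\omega(bs)\dd b$. Replacing $\omega$ by $\overline\omega$ therefore increases the integral by a factor of at most $12^p$.

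Subadditivity gives $\overline\omega(s)\ge\frac12\min\{1,s/R\}\,\omega(R)$. Finally,
\[
\int_0^\infty\min\{1,s/R\}^p\frac{\ddd s}{s^{1+\sigma p}}=\frac{R^{-\sigma p}}{p\,\sigma(1-\sigma)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:fractional} and~\ref{cor:FK}]
Inequality \eqref{eq:FK} is equivalent to the bound $m(\lambda)\ge(\lambda/F)^{d/\sigma}$ for all $\lambda>0$. By \eqref{eq:mM} it implies $K_\sigma(\mu)\le CF$. The first assertion of Corollary~\ref{cor:FK} thus follows from Theorem~\ref{thm:main}.

To verify \eqref{eq:FK} for a given $u\neq0$, it suffices to find vectors $\xi_i$ and orders $\sigma_i$ with $\sum_i1/\sigma_i=d/\sigma$ such that
\begin{equation}\label{eq:frame}
|\det(\xi_1,\dots,\xi_d)|\ge c_1,\qquad\|\delta_{R\xi_i}u\|_{\L^p}\le F_1|R|^{\sigma_i}[u]\quad\text{for all }R\in\R,
\end{equation}
where $c_1,F_1>0$ do not depend on $u$. Indeed, the set in Lemma~\ref{lem:support} then contains every $\sum_iR_i\xi_i$ with $|R_i|^{\sigma_i}\le\|u\|_{\L^p}/(2dF_1[u])$. This gives \eqref{eq:FK} with $F=2dF_1c_1^{-\sigma/d}$.

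In case (ii), \eqref{eq:frame} holds with $\xi_i=\mathbf e_i$ by Lemma~\ref{lem:modulus}. In case (iii) we have $\|\delta_{2^{-j}\mathbf e_i}u\|_{\L^p}\le2^{-j\sigma}[u]$, and \eqref{eq:frame} follows from the binary expansion of $R$.

In case (i), put $J(\xi):=\int_0^\infty\|\delta_{s\xi}u\|_{\L^p}^ps^{-1-\sigma p}\dd s$, so that $[u]^p=\int J\dd\varsigma$. Choose $d$ linearly independent points in the support of $\varsigma$. Choose neighbourhoods $O_i$ of these points on whose product the determinant is bounded away from zero. Each $O_i$ contains a point $\xi_i$ with $J(\xi_i)\le[u]^p/\varsigma(O_i)$, and Lemma~\ref{lem:modulus} gives \eqref{eq:frame}.

For $\mu=\mu_\sigma$, the measure $\varsigma$ is the surface measure. Averaging over rotations gives an orthonormal basis with $\sum_iJ(\xi_i)\le C[u]^p$. By Lemma~\ref{lem:modulus}, \eqref{eq:frame} holds with $c_1=1$ and $F_1^p=C\sigma(1-\sigma)$. Hence $K_\sigma(\mu_\sigma)^p\le C\sigma(1-\sigma)$.

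Conversely, the identity matrix is admissible for $M(\lambda)$ when $\lambda^p=p\,\sigma(1-\sigma)/|\mathbb S^{d-1}|$. Then $V(c\lambda)\le|B_1|$ by \eqref{eq:mM}, so $K_\sigma(\mu_\sigma)\gtrsim\lambda$. Corollary~\ref{cor:fractional} now follows from \eqref{eq:two-sided}.
\end{proof}

\section{Two lacunary measures}

\begin{prop}\label{prop:examples}
Let $d=1$, $1\le p<\infty$ and $0<\sigma<\frac12$.
\begin{enumerate}[(i)]
\item There is a jump measure for which \eqref{eq:GN} holds but \eqref{eq:FK} fails for every $F$.
\item There is a jump measure with $\inf_\lambda\lambda^{-1/\sigma}M(\lambda)>0$ for which \eqref{eq:GN} fails.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b\in\{1/\sigma,2/\sigma\}$, so that $b>2$. In this proof constants may depend on $\sigma$. For $j\ge1$ put $\lambda_j:=2^{j!}$ and $h_j:=\lambda_j\lambda_{j+1}^{b-1}$. Let $\mu$ have mass $2^{i\sigma p}$ at $\pm2^{-i}$ for $i\ge0$, and mass $\lambda_j^{-p}$ at $\pm h_j$ for $j\ge1$.

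\emph{Lower bounds.} The atoms at $\pm2^{-i}$ give $\|\delta_hu\|_{\L^p}\le C|h|^\sigma[u]$ for $|h|\le1$. By Lemma~\ref{lem:support} and \eqref{eq:mM},
\begin{equation}\label{eq:ex1}
m(\lambda),\,M(\lambda)\ge c\min\{1,\lambda^{1/\sigma}\}.
\end{equation}
Let $\lambda_j\le\lambda\le\lambda_{j+1}$, and let $H>0$ be admissible for $M(\lambda)$. The atoms at $\pm h_j$ give $2(\lambda/\lambda_j)^p\min\{1,h_j/H\}^p\le1$, and so $H\ge h_j\lambda/\lambda_j\ge\lambda^b$. Therefore
\begin{equation}\label{eq:ex2}
M(\lambda)\ge\lambda^b\qquad\text{for }\lambda\ge2 .
\end{equation}

\emph{Upper bounds.} Let $j$ be large and $\Lambda:=\lambda_{j+1}$. Then
\[
\mu(\{|h|>h_j\})\le C\Lambda^{-p},\qquad\int_{\{|h|<h_j\}}|h|^p\dd\mu\le C\lambda_j^{(b-1)p},\qquad h_j^p\,\mu(\{h_j\})=\Lambda^{(b-1)p}.
\]
So $H=\Lambda^b$ is admissible for $M(c\Lambda)$.

Next let $R:=\Lambda\lambda_j^{b-1}$. For large $j$ we have $h_j/R=(\Lambda/\lambda_j)^{b-2}\ge2$, so the bumps in
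\[
u(v):=\sum_{l\in\Z}\chi\Bigl(\frac l\Lambda\Bigr)\chi\Bigl(\frac{v-lh_j}R\Bigr)
\]
have disjoint supports. Hence $\|u'\|_{\L^p}\le CR^{-1}\|u\|_{\L^p}$ and $\|\delta_{\pm h_j}u\|_{\L^p}\le C\Lambda^{-1}\|u\|_{\L^p}$. We use the first bound for $|h|<h_j$, the second for $|h|=h_j$, and $\|\delta_hu\|_{\L^p}\le2\|u\|_{\L^p}$ for $|h|>h_j$. This gives $\Lambda[u]\le C\|u\|_{\L^p}$.

The support of $u$ has measure at most $C\Lambda R=C\Lambda^{2+(b-1)/(j+1)}$. Since $1/\sigma>2$, we conclude that
\begin{equation}\label{eq:ex3}
M(c\Lambda)\le\Lambda^b,\qquad m(c\Lambda)=o(\Lambda^{1/\sigma})\qquad\text{as }j\to\infty .
\end{equation}

For $b=2/\sigma$, \eqref{eq:ex1} and \eqref{eq:ex2} give $V(\lambda)\ge c\lambda^{2/\sigma}$, while \eqref{eq:ex3} rules out \eqref{eq:FK}. For $b=1/\sigma$ they give $M(\lambda)\ge c\lambda^{1/\sigma}$, while \eqref{eq:ex3} gives $K_\sigma(\mu)=\infty$. Both assertions now follow from Theorem~\ref{thm:main}.
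\end{proof}

\end{document}
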